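\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}

\title{The Temperature of Hadron Radiation from a Breaking String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a confining string breaks by tunnelling, its new ends radiate hadrons.
In an effective string description, we derive the inclusive distributions of
this radiation for any number of hadrons and to all orders in their coupling
to the ends. Each hadron carries a Boltzmann factor $\exp(-m_T/T)$, with the
universal temperature $T=1/x_q$, where $x_q$ is the string breaking distance.
The single-hadron spectrum is bounded explicitly from above and below, and
the Hawking-Unruh estimate $T=(\sigma/2\pi)^{1/2}$ is a special case. At
lowest order we also obtain one suppression factor $\gamma_s$ per strange
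constituent. In a solvable model with full recoil, the temperature which
governs the mass dependence rises by at most a factor $4/\pi$ up to the
quark pair threshold.
\end{abstract}

\section{Introduction}

A quark at the end of a colour string feels a constant force, and a constant
force implies an event horizon. Hadron abundances in high energy collisions
look thermal, even in $e^+e^-$ annihilation, where there is little room for
rescattering. It was proposed in \cite{Satz,CKS} (see also \cite{KT}) that
the first fact explains the second, and that hadrons are emitted at the
Unruh temperature
\be
T_H \simeq \sqrt{\sigma/2\pi},
\label{TH}
\ee
with $\sigma$ the string tension. The proposal was later extended to strange
hadrons \cite{BCMS} and to freeze-out conditions \cite{CIS}. In this work
the acceleration is estimated from the uncertainty relation, and the
Boltzmann form of the hadron spectrum is assumed. The Unruh effect
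\cite{Unruh} does not by itself supply that form. It concerns the energy
measured by the accelerated quark, not the momentum of a hadron in the
laboratory.

An exponential spectrum also follows if Gaussian fluctuations of $\sigma$
are postulated \cite{Bialas}. More recently, thermal reduced density
matrices have been found for strings in $1+1$ dimensions, analytically at
early times \cite{BFV} and numerically in the massive Schwinger model
\cite{Florio,GKM}; see \cite{reviews} for the present status. Three other
calculations are closer to ours. Bir\'o, Gyulassy and Schram \cite{BGS}
showed that the photon spectrum of a classical charge with a prescribed
uniform acceleration has an exponential tail, at $\pi$ times the Unruh
temperature. Gabriel, Spindel, Massar and Parentani \cite{GSMP} obtained the
first order emission amplitudes in a constant field in $1+1$ dimensions,
and used them to find the level populations of a recoiling detector.
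Finally, an incoming particle of mass $M$ is known to enhance the nucleation
of a bubble of radius $R$ by a factor $\exp(2MR)$ \cite{GV}. Particle
creation during tunnelling was studied in general by Rubakov \cite{Rubakov}.

Here we calculate the hadron radiation from a string break whose ends are
interacting quantum systems. We obtain an exact formula for all inclusive
multihadron distributions, and two-sided bounds which fix the temperature
independently of the internal dynamics of the ends. We also find the
dependence on strangeness, on string fluctuations and on recoil. To our
knowledge these results are new. They are derived within the effective
description stated in section 2, not from the QCD Lagrangian.

We first recall the tunnelling solution and the state it prepares, and then
derive the hadron spectra. Next we apply them to a string with transverse
motion and quark flavour. We then restore longitudinal recoil in a solvable
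model, which also checks the result by a calculation in real time. We close
by comparing our temperature with the Unruh temperature and with lattice
and collider results.

\section{String Breaking and the Unruh State}

Consider a long string along the $z$ axis, which can end on quarks of
effective mass $m$. In Euclidean space-time a break is a hole in the world
sheet. A circular hole of radius $r$ has the action $2\pi rm-\pi r^2\sigma$,
which is stationary at $R=m/\sigma$ and there takes the Schwinger value
$\pi m^2/\sigma$ \cite{CNN,MV}. When this value is large, breaks are rare
and can be treated one at a time. The two ends appear at the distance
\be
x_q = 2R = \frac{2m}{\sigma}
\label{xq}
\ee
and then recede, each with acceleration $1/R$. The whole history is
described by
\be
t=R\sinh\eta, \qquad z=R\cosh\eta,
\label{path}
\ee
with $\eta$ running along the contour
\be
C:\quad -\infty+i\pi ~\to~ i\pi ~\to~ 0 ~\to~ +\infty .
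\label{C}
\ee
The three pieces of $C$ are the left end, the tunnelling half circle and
the right end.

Our effective description consists of three assumptions.

(i) In the $(t,z)$ plane the ends follow eq.\ (\ref{path}); longitudinal
recoil is postponed to section 5. Everything else is quantum mechanical:
transverse motion, spin, flavour and waves on the string. These may have any
local, unitary and boost-invariant dynamics.

(ii) Each hadron species is a boson field which is free except for a linear
coupling to the ends. There is thus no rescattering in the final state, and
no kinetic thermalization. For a scalar of mass $M$ we have
$(\Box+M^2)\phi=j$. At rapidity $y$ and transverse mass
$m_T=(M^2+p_T^2)^{1/2}$, the Fourier transform of the source is
\be
\int d^4x\, e^{ipx} j(x) = R\int_C d\eta\; e^{i\zeta\sinh(\eta-y)}\,O(\eta),
\qquad \zeta \equiv m_T R .
\label{source}
\ee
Here $O$ is a bounded operator of the end, of norm $g$. The typical case is
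$O=g\,\Lambda\, e^{-ip_T\cdot X}$, with $X$ the transverse position and
$\Lambda$ a spin-flavour matrix of unit norm. The coupling $g$ includes a
transverse form factor, which keeps self-energies finite. It need not be
small.

(iii) The state $\Psi$ at $t=0$ is the one prepared by tunnelling, i.e., by
the Euclidean path integral over the half space which contains half of the
hole.

We can slice this half space by the polar angle around the centre of the
hole, instead of by time \cite{UW}. Rotations are generated by the boost
generator $H$ of the region $z>0$, which includes the hadron fields and all
interactions. The half space spans the angle $\pi$. Regarded as a matrix
whose two indices are the right and the left configuration, the wave
function is therefore
\be
\Psi=\rho^{1/2}, \qquad \rho = e^{-2\pi H}/\Tr e^{-2\pi H}.
\label{state}
\ee
In this notation the norm of a state $A$ is
$\|A\|_2=(\Tr A^\dagger A)^{1/2}$. Since $H/R$ generates translations in the
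proper time of the end, each end is in equilibrium at the Unruh temperature
\be
T_U=\frac{1}{2\pi R}.
\label{TU}
\ee
An insertion of the source at any point of $C$ gives $O(\eta)\rho^{1/2}$,
with $O(\eta)=e^{i\eta H}Oe^{-i\eta H}$. On the left end, $\eta=u+i\pi$,
this is $\rho^{1/2}O(u)$, so that $O$ acts on the second index, as it should.

We shall need one property of multiple insertions. For
$\eta_i=u_i+i\theta_i$ with $0\le\theta_1\le\dots\le\theta_n\le\pi$,
\be
O_1(\eta_1)\cdots O_n(\eta_n)\,\rho^{1/2}
=\rho^{s_0}O_1(u_1)\rho^{s_1}\cdots O_n(u_n)\rho^{s_n}.
\label{multi}
\ee
Here $s_i=(\theta_{i+1}-\theta_i)/2\pi$, with $\theta_0=0$ and
$\theta_{n+1}=\pi$. The $s_i$ are non-negative and add up to $1/2$. Hence
the expression is analytic inside this domain and continuous up to its
boundary, and H\"older's inequality gives
\be
\|O_1(\eta_1)\cdots O_n(\eta_n)\,\rho^{1/2}\|_2\le g_1\cdots g_n .
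\label{holder}
\ee
We write traces as if a cutoff were present. The analyticity, the continuity
and the bound (\ref{holder}) also hold without one, for bounded operators in
any equilibrium (KMS) state \cite{Araki}.

\section{Hadron Emission and the Boltzmann Factor}

Let $a(p)$ annihilate an outgoing hadron, with
$[a(p),a^\dagger(p')]=2E(2\pi)^3\delta^3(p-p')$. The inclusive distribution
of $n$ hadrons per break, of equal or different species, is
\be
N_n \equiv \frac{d^{\,n}N}{\prod_i dy_i\,d^2p_{Ti}}
=\frac{1}{(16\pi^3)^n}\,\|a(p_1)\cdots a(p_n)\Psi\|^2 .
\ee
Take first a fixed history of the end variables in the path integral. Each
mode of the hadron field is then an oscillator which starts in its ground
state at $t=i\infty$ and is driven by a given force. It ends in a coherent
state, on which the eigenvalue of $a(p)$ is $i$ times eq.\ (\ref{source}).
The normalization of this state contains the exchange of virtual hadrons and
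remains part of the weight of the history. Summing over histories we thus
have, without expanding in $g$,
\be
a(p_1)\cdots a(p_n)\Psi=(iR)^n\int_C d^n\eta\,
\prod_i e^{i\zeta_i\sinh(\eta_i-y_i)}\;
{\cal P}\big[O_1(\eta_1)\cdots O_n(\eta_n)\big]\rho^{1/2}.
\label{reduction}
\ee
The symbol $\cal P$ places operators which come later on $C$ to the left.

The decisive point is that $C$ can be straightened. We move each point
$u+i\theta$ of $C$ to $u+i[(1-\epsilon)\theta+\epsilon\pi/2]$ and let
$\epsilon$ go from 0 to 1. The order of the imaginary parts is preserved, so
that each of the $n!$ ordered regions stays in the domain of
eq.\ (\ref{multi}). (Points with equal imaginary parts are reached by
continuity from slightly tilted contours.) In each region the integrand is a
holomorphic $n$-form. By Stokes' theorem, its integral can change only
through the faces $\eta_i=\eta_j$ or through infinity. On the faces,
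$d\eta_i\wedge d\eta_j$ vanishes. To control infinity, note that
\be
\big|e^{i\zeta\sinh(u+i\theta-y)}\big|=e^{-\zeta\sin\theta\,\cosh(u-y)}\le 1
\ee
in the whole strip. After smearing with a smooth wave packet of compact
support in $y$, a partial integration in $y$ shows that this factor is
$O(e^{-|u|})$, uniformly in $\theta$. The rest of the integrand is bounded
by eq.\ (\ref{holder}). The integral is therefore unchanged.

On the final contour, $\eta=u+i\pi/2$, the plane wave has become the real
weight $\exp[-\zeta\cosh(u-y)]$, whose integral is $2K_0(\zeta)$. We arrive at
\be
N_n=\prod_{i=1}^n B(m_{Ti})\;
\Big\|\,\rho^{1/4}\;\overline{{\cal P}[O_1(u_1)\cdots O_n(u_n)]}\;
\rho^{1/4}\Big\|_2^2 .
\label{master}
\ee
The bar denotes the average over independent real $u_i$ with the probability
densities $\exp[-\zeta_i\cosh(u_i-y_i)]/2K_0(\zeta_i)$, and
\be
B(m_T)=\frac{R^2}{4\pi^3}\,K_0^2(m_TR).
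\ee
This is the spectrum of a classical unit source, the scalar analogue of the
result of \cite{BGS}. From the standard bounds
$1-1/(8\zeta)\le(2\zeta/\pi)^{1/2}e^{\zeta}K_0(\zeta)\le1$ we get
\be
B(m_T)=\frac{e^{-m_T/T}}{16\pi^2\,T\,m_T}
\left(1-\vartheta\,\frac{T}{2m_T}\right), \qquad 0\le\vartheta\le1,
\label{B}
\ee
with the temperature
\be
T=\frac{1}{x_q}=\frac{\sigma}{2m}.
\label{T}
\ee
Every hadron thus carries a Boltzmann factor at the same temperature. All
the dynamics of the ends is in the last factor of eq.\ (\ref{master}), and
eq.\ (\ref{holder}) gives
\be
N_n\le\prod_{i=1}^n g_i^2\,B(m_{Ti}).
\label{upper}
\ee
At any coupling strength, no inclusive distribution exceeds that of
independent emission with the weights $g_i^2B$.

We still have to show that the last factor cannot lower the temperature.
For $n=1$ we use the eigenstates of $H$, with eigenvalues $H_k$ and
probabilities $\rho_k$. Since
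$\int du\,e^{-\zeta\cosh u+i\omega u}=2K_{i\omega}(\zeta)$,
eq.\ (\ref{master}) becomes
\be
N_1=\frac{R^2}{4\pi^3}\int d\mu(\omega)\,K_{i\omega}^2(\zeta), \qquad
\frac{d\mu}{d\omega}=\sum_{k,l}\sqrt{\rho_k\rho_l}\;|O_{lk}|^2\,
\delta(\omega-H_l+H_k).
\label{spectral}
\ee
The kernel $K_{i\omega}^2$ is familiar from the lowest order response of
accelerated detectors \cite{CHM}; here $\mu$ is the spectral measure of the
fully interacting system. Its total weight is
\be
W=\int d\mu=\Tr\big[\rho^{1/2}O^\dagger\rho^{1/2}O\big],
\label{W}
\ee
the correlation of the sources at the two opposite ends. Because
$\rho_k=e^{2\pi\omega}\rho_l$, it obeys two sum rules,
\begin{align}
\int d\mu\,\cosh\pi\omega&=\tfrac12\langle O^\dagger O+OO^\dagger\rangle
\equiv G, \\
\int d\mu\;\omega\sinh\pi\omega&=\tfrac12\langle[O^\dagger,[H,O]]\rangle
\equiv F,
\end{align}
where $\langle A\rangle=\Tr\rho A$. Thus $G$ is the mean square coupling,
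and $F/G$ is the mean excitation energy produced by the vertex, in units of
$1/R$. We use these sum rules in the manner of \cite{FB}.

In the normalized weight $e^{-\zeta\cosh u}$, partial integration gives
$\overline{u^2}\le\overline{u\sinh u}=1/\zeta$. The ratio
$c=K_{i\omega}/K_0=\overline{\cos\omega u}$ therefore satisfies
$1\ge c^2\ge 2c-1\ge1-\omega^2/\zeta$. With
$\pi\omega^2\le\omega\sinh\pi\omega$ and $\zeta=m_T/2T$, this leads to
\be
W-\frac{2T}{\pi m_T}\,F\;\le\;\frac{N_1}{B(m_T)}\;\le\;W .
\label{twosided}
\ee
The weight $W$ is in turn bounded by
\be
\max\left\{G-\frac{\pi}{2}F,\;\;G\,e^{-\pi F/G}\right\}\;\le\;W\;\le\;G .
\label{Wbound}
\ee
The upper bound and the first lower bound follow from
$0\le\cosh s-1\le\frac12 s\sinh s$. The second is Jensen's inequality for
the probability measure $e^{\pi\omega}[d\mu(\omega)+d\mu(-\omega)]/2G$, in
which $\omega$ has the mean $F/G$ and $e^{-\pi\omega}$ has the mean $W/G$.

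Equations (\ref{twosided}) and (\ref{Wbound}) hold for every $m_T$ and to
all orders in $g$. For any set of species with bounded $F/G$, the ratio
$N_1/GB$ lies between two positive constants once $m_T/T$ is large enough.
The temperature is therefore exactly that of eq.\ (\ref{T}), whatever the
internal dynamics of the ends.

Hadron spin and derivative couplings do not affect the argument. Contracting
the hadron momentum or polarization with the tangent and normal vectors of
the path (\ref{path}) produces a finite sum of terms $e^{s(\eta-y)}O_s$ with
integer $s$. The contour is moved as before, with repeated partial
integrations, and $K_{i\omega}$ is replaced by $K_{s+i\omega}$. Since
$K_{s+i\omega}(\zeta)/K_0(\zeta)\to1$ for large $\zeta$, each term has the
same exponential factor, and only the prefactor changes.

\section{Transverse Motion and Strangeness}

We now apply these results to a string which fluctuates transversely. For a
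flavour-neutral hadron we have $O=g\,e^{-ip_T\cdot X}$, so that $G=g^2$. The
transverse velocity of the end is of order $\sqrt\sigma/m$, and to leading
order in it the transverse momentum $P$ of the end enters $H$ only through
$RP^2/2m=P^2/2\sigma$. The double commutator is then a number,
$F=g^2p_T^2/2\sigma$. Equations (\ref{twosided}) and (\ref{Wbound}) give
\be
1-\frac{p_T^2}{\sigma}\left(\frac{\pi}{4}+\frac{T}{\pi m_T}\right)
\;\le\;\frac{N_1}{g^2B(m_T)}\;\le\;1 .
\label{explicit}
\ee
This bound contains no unknown function and is valid to all orders in $g$.

At lowest order in $g$ we can calculate $W$ itself. Write one component of
the displacement of the rim as $X(\theta)=\sum_l X_l e^{il\theta}$.
Integrating out the world sheet outside the hole replaces it by the harmonic
extension $\sum_l X_l(R/r)^{|l|}e^{il\theta}$. The quadratic action is then
(compare \cite{MV})
\be
\frac{m}{2R}\int d\theta\,(\partial_\theta X)^2
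+\frac{\sigma}{2}\int_{r>R}d^2x\,(\nabla X)^2
=\pi\sigma\sum_{l}\,(l^2+|l|)\,|X_l|^2 .
\label{modes}
\ee
Hence $\langle|X_l|^2\rangle=1/[2\pi\sigma(l^2+|l|)]$ for $l\ne0$, and
\be
\big\langle[X(\pi)-X(0)]^2\big\rangle
=\frac{4}{\pi\sigma}\sum_{l=1,3,\dots}\frac{1}{l(l+1)}
=\frac{4\ln2}{\pi\sigma}.
\ee
By eq.\ (\ref{W}), $W/g^2$ is the Gaussian average of
$\exp\{ip_T\cdot[X(\pi)-X(0)]\}$, so that
\be
W=g^2\exp\left\{-\frac{2\ln2}{\pi}\,\frac{p_T^2}{\sigma}\right\}.
\label{DW}
\ee
The logarithmic growth of the flux tube width \cite{LMW} resides in the mode
$X_0$, which has cancelled. The transverse fluctuations, from which
eq.\ (\ref{TH}) was estimated in \cite{Satz}, leave at given $x_q$ only the
finite factor (\ref{DW}).

Next we let the end carry a flavour $f$ with mass $m_f$. We take
$|m_f-m|\ll m$, so that all flavours follow the same path. Then $H$ contains
the term $Rm_f$, and at lowest order the flavour probabilities are
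$P_f\propto\exp(-2\pi Rm_f)$. A meson $f\bar f'$ is emitted by the matrix
$\Lambda=|f'\rangle\langle f|$. According to eq.\ (\ref{W}), this multiplies
$W$ by $\sqrt{P_fP_{f'}}$. Each strange constituent thus costs the square
root of the tunnelling suppression of a strange pair. With $m$ the mean of
the light and strange masses $m_q$ and $m_s$, the factor is
\be
\gamma_s=\sqrt{\frac{P_s}{P_q}}
=\exp\left\{-\frac{\pi(m_s^2-m_q^2)}{2\sigma}\right\}
=\exp\left\{-\frac{\pi\sigma}{8}\,(x_s^2-x_q^2)\right\},
\label{gamma}
\ee
where $x_f=2m_f/\sigma$. For a meson with $n_s$ strange quarks and
antiquarks, the lowest order spectrum is
\be
N_1\simeq\frac{g^2P_q}{16\pi^2\,T\,m_T}\;\gamma_s^{\,n_s}\,
\exp\left\{-\frac{m_T}{T}-\frac{2\ln2}{\pi}\,\frac{p_T^2}{\sigma}\right\}.
\label{spectrum}
\ee
By eqs.\ (\ref{B}) and (\ref{twosided}), the relative error is $O(T/m_T)$ at
fixed $\gamma_s$ and $p_T^2/\sigma$. The rule $\gamma_s^{n_s}$ applies to
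hidden strangeness as well. It is the rule which the statistical
hadronization model introduces by hand \cite{BCMS}.

\section{Recoil and Heavy Hadrons}

Assumption (i) must fail when $m_T$ becomes comparable to $m$. To see how,
we turn to the flux tube model of \cite{CNN}, in which the quarks move in a
constant field that exerts the force $\sigma$. We take scalar quarks
$\chi_1,\chi_2$, of equal or different flavour, and put
$m^2=(m_1^2+m_2^2)/2$. The hadron source is $j=2mg\,\chi_1^\dagger\chi_2$,
which corresponds to the coupling $g$ on a world line. We work at order
$g^2$, in real time and in the in-vacuum. Neither a trajectory nor a thermal
state is assumed.

By boost invariance it suffices to consider $y=0$. The quark and the
antiquark then have transverse momenta $-(k+p_T/2)$ and $k-p_T/2$, and we
define
\be
\lambda_{1,2}=\frac{m_{1,2}^2+(k\pm p_T/2)^2}{2\sigma},\qquad
\nu_i=e^{-2\pi\lambda_i},\qquad \kappa=\frac{m_T}{\sqrt{2\sigma}}.
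\ee
In the variable $s=\sqrt{2\sigma}\,(t+k_z/\sigma)$ the mode equation is
$h''+(\lambda+s^2/4)h=0$. Its normalized solution with negative frequency in
the past is \cite{GSMP}
\be
h(s)=\frac{e^{-\pi\lambda/2}}{(2\sigma)^{1/4}\,\Gamma(\frac12+i\lambda)}\;
e^{-is^2/4}\int_0^\infty dv\;v^{-1/2+i\lambda}\,e^{isv-iv^2/2}.
\ee
Acting on the in-vacuum, the source creates a pair with the amplitude
$2mg\,{\cal A}$, where ${\cal A}=\int dt\,e^{im_Tt}h_1h_2$. The range of
$k_z$ is $\sigma$ times the duration of the field, so that the inclusive
rate per unit four-volume is
\be
\frac{dN}{d^4x\,dy\,d^2p_T}
=\frac{(2mg)^2}{16\pi^3}\,\frac{\sigma}{2\pi}
\int\frac{d^2k}{(2\pi)^2}\,|{\cal A}|^2
\;\equiv\;\frac{\sigma^2}{8\pi^3}\,e^{-\pi m^2/\sigma}\;N .
\label{rate}
\ee
The factor in front of $N$ is the geometric mean of the pair production
rates of the two flavours. For a single flavour, $N$ is the yield per break.

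The $t$ integral in $\cal A$ is Gaussian. It gives a factor of modulus
$(\pi/\sigma)^{1/2}$ and leaves the phase $v_1v_2+\kappa(v_1+v_2)$. The
$v_2$ integral then gives
$\Gamma(\frac12+i\lambda_2)\,e^{-\pi\lambda_2/2}(v_1+\kappa)^{-1/2-i\lambda_2}$,
up to a constant phase. With $v_1=\kappa\xi$ and
$|\Gamma(\frac12+i\lambda)|^2=\pi/\cosh\pi\lambda$, we obtain
\be
|{\cal A}|^2=\frac{(1+\nu_1)\,\nu_2}{4\sigma^2}\left|\int_0^\infty d\xi\;
\xi^{-1/2+i\lambda_1}(1+\xi)^{-1/2-i\lambda_2}\,e^{i\kappa^2\xi}\right|^2 .
\label{whittaker}
\ee
This is the Whittaker function found in \cite{GSMP}. To get the spectrum we
need an estimate of it which is uniform in $k$.

We deform the path in the upper half plane so that it runs from $0$ to
$-1/2$ and then vertically upwards. The arc at infinity vanishes by Jordan's
lemma. On the vertical part we put
\be
\xi=\frac{e^{i(\pi/2+\varphi)}}{2\sin\varphi},\qquad
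1+\xi=\frac{e^{i(\pi/2-\varphi)}}{2\sin\varphi},\qquad
0<\varphi\le\frac{\pi}{2}.
\ee
On the horizontal part the integrand has the modulus
$\sqrt{\nu_1}\,|\xi(1+\xi)|^{-1/2}$, with integral $\pi\sqrt{\nu_1}/2$.
Introducing $w^2=m^2+p_T^2/4$, we have
\be
\lambda_1+\lambda_2=\frac{w^2+k^2}{\sigma},\qquad
\delta\equiv\lambda_1-\lambda_2=\delta_0+\frac{k\cdot p_T}{\sigma},\qquad
\delta_0=\frac{m_1^2-m_2^2}{2\sigma}.
\ee
Equation (\ref{rate}) now takes the exact form
\be
N=\frac{g^2R^2}{16\pi^3}\,e^{-\pi p_T^2/4\sigma}
\int\frac{d^2k}{\sigma}\,e^{-\pi k^2/\sigma}\,(1+\nu_1)\,|J+\tilde J|^2 ,
\label{exact}
\ee
where the vertical part contributes
\be
J=\int_0^{\pi/2}\frac{d\varphi}{\sin\varphi}\,(2\sin\varphi)^{-i\delta}\,
e^{-[\psi(\varphi)+k^2\varphi]/\sigma},\qquad
\psi(\varphi)=w^2\varphi+\frac{m_T^2}{4}\cot\varphi,
\label{J}
\ee
and the horizontal part obeys
$|\tilde J|\le(\pi/2)\exp(-\pi w^2/2\sigma)$.

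As a check, let $m^2/\sigma\to\infty$ at fixed $\zeta$ and $\delta_0$. Small
$\varphi$ then dominates, $|J|\to2|K_{i\delta_0}(\zeta)|$, and
\be
N\to\frac{g^2R^2}{4\pi^3}\,K_{i\delta_0}^2(\zeta).
\ee
Since $\delta_0\simeq R(m_1-m_2)$, this reproduces eq.\ (\ref{spectral}),
including its normalization and the geometric mean of the flavour weights.
Moreover, the factor $\exp(-\pi p_T^2/4\sigma)$ in eq.\ (\ref{exact}) is
what replaces eq.\ (\ref{DW}) if the term $|l|$ is dropped from
eq.\ (\ref{modes}). That term is due to waves on the string, which the
present model lacks.

To retain the recoil, we instead let $\sigma\to0$ at fixed $m$, $p_T$,
$\delta_0$ and $0<M<2m$. The function $\psi$ is convex, and precisely for
$M<2m$ its minimum lies inside the interval, at $\varphi=\alpha$ with
\be
\sin\alpha=\frac{m_T}{2w},\qquad
\psi(\alpha)=\frac{w^2}{2}(2\alpha+\sin2\alpha),\qquad
\psi''(\alpha)=2w^2\cot\alpha .
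\ee
Since $\psi(\alpha)<\psi(\pi/2)=\pi w^2/2$, the term $\tilde J$ is
exponentially negligible, and so is $\nu_1$. Putting $k=\sqrt\sigma\,q$ and
expanding around $\alpha$, Laplace's method gives
\be
|J|^2\simeq\frac{2\pi\sigma}{m_T\,w\cos\alpha}\,
\exp\left\{-\frac{2\psi(\alpha)}{\sigma}-2\alpha q^2
-\frac{(q\cdot p_T)^2\cot\alpha}{2w^2}\right\}.
\ee
For all $k$, $|J|$ is bounded by its value at $k=\delta=0$. We may therefore
take the limit under the Gaussian integral in eq.\ (\ref{exact}), and find
\be
N\simeq\frac{g^2\,Z}{16\pi^2\,T\,m_T}\,
\exp\left\{-\frac{w^2}{\sigma}\,(2\alpha+\sin2\alpha)
-\frac{\pi p_T^2}{4\sigma}\right\},
\label{recoil}
\ee
with
\be
Z=\frac{\pi m}{w\cos\alpha}\left[(\pi+2\alpha)
\left(\pi+2\alpha+\frac{p_T^2\cot\alpha}{2w^2}\right)\right]^{-1/2}.
\ee
The ratio of the two sides of eq.\ (\ref{recoil}) tends to one as
$\sigma\to0$. For $m_T\ll m$ we have $Z\to1$, and the first term in the
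exponent becomes $m_T/T$.

The mass dependence is seen most clearly at $p_T=0$. If we write the
exponential as $\exp\{-M/T(M)\}$, then
\be
\frac{M}{T(M)}=\frac{1}{T}\int_0^M dM'\,\sqrt{1-\frac{M'^2}{4m^2}}\,.
\label{TM}
\ee
The integrand decreases, so that $T(M)$ increases with $M$, and
\be
T\le T(M)\le\frac{4}{\pi}\,T \qquad{\rm for}\quad M<2m.
\label{window}
\ee
The correction starts as $T(M)/T=1+M^2/24m^2$ and is only 4.5\% at $M=m$.

Equation (\ref{TM}) has a simple geometric meaning. Together with the cost
of the break itself, the exponent is $\sigma R^2(\pi+2\alpha+\sin2\alpha)$.
This is $\sigma$ times the area of the union of two discs of radius $R$
whose centres are a distance $M/\sigma$ apart. In string fragmentation
\cite{Lund}, a hadron of mass $M$ is formed by two breaks at just this
distance. At $M=2m$ the discs separate, and the exponent is that of two
independent Schwinger factors, as assumed there. For lighter hadrons the
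discs overlap, and the second adds only a crescent, of area close to
$x_q\cdot M/\sigma$. This is why the exponent is linear in the mass, and why
the inverse temperature is the diameter of the hole. We make no claim of a
Boltzmann law for $M>2m$.

\section{Unruh vs.\ Hadronization Temperature}

Two temperatures have appeared. The ends are in equilibrium at $T_U$, and
this fixes their flavour content and transverse motion. The hadron spectrum
is governed by $T=\pi T_U$. The factor $\pi$, found in \cite{BGS} for a
classical charge, thus holds for arbitrary quantum ends.

If we insert the estimate $x_q=\sqrt{2\pi/\sigma}$ of \cite{Satz} into
eq.\ (\ref{T}), we recover eq.\ (\ref{TH}). That the earlier estimates
satisfy $x_q=1/T_H$ for massless quarks was noticed in \cite{CIS}. We can
now see how they reached this value with the Unruh formula. The acceleration
used there is $\sqrt{2\pi\sigma}$, which is $\pi$ times the acceleration
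$2/x_q$ of a pair created at the distance $x_q$.

A Boltzmann spectrum does not mean that the radiation has maximal entropy.
A Gibbs state of free bosons has $N_2(p,p)=2N_1(p)^2$. For the neutral
hadrons of section 4, with $p_T^2\le\sigma/4$ and $m_T\ge T$,
eqs.\ (\ref{upper}) and (\ref{explicit}) give instead
\be
\frac{N_2(p,p)}{N_1(p)^2}\le
\left(1-\frac{\pi}{16}-\frac{1}{4\pi}\right)^{-2}<2 .
\ee
The radiation from a single break is therefore not in such a state.

It remains to put in numbers, and here we go beyond what has been derived.
Lattice QCD with $2+1$ flavours, extrapolated to physical quark masses, gives
$\sqrt\sigma=445(3)(6)$ MeV. The string between static sources breaks at
$1.211(7)(11)$ fm for light quarks and at $1.336(7)(12)$ fm for strange
quarks \cite{Bulava}. If we identify these distances with $x_q$ and $x_s$,
then $m\simeq0.61$ GeV and $\pi m^2/\sigma\simeq5.9$, and
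\be
T\simeq163~{\rm MeV},\qquad \gamma_s\simeq0.53 .
\ee
With the same input, eq.\ (\ref{TH}) gives 178 MeV, and $T_U$ is 52 MeV.
The statistical model fit to long-lived hadrons in $e^+e^-$ annihilation at
91 GeV gives $T=164.6\pm3.0$ MeV and $\gamma_s=0.648\pm0.026$ \cite{BCMS}.
Our temperature agrees with the fit, while our $\gamma_s$ is about 20\% low.

This comparison is only indicative. The static breaking distance equals
$2m/\sigma$ for heavy quarks, but for light quarks it includes a binding
energy which we do not control. Using $x_s$ in eq.\ (\ref{T}) would give
148 MeV. The fit has a different power of the mass in front of the
exponential, and it includes baryons and resonances above $2m$. Neither
these nor the further decay of the string pieces are covered by our
calculation, and the couplings $g$ remain inputs.

\section{Conclusions}

Within an effective string description, the Boltzmann factor for hadrons
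radiated at a string break follows from the tunnelling state, without any
statistical assumption. Our results are the following.
\begin{itemize}
\item The temperature is the inverse of the string breaking distance,
\be
T=\frac{1}{x_q}.
\ee
Without longitudinal recoil, this holds for arbitrary quantum ends and to
all orders in the hadron coupling. All multihadron distributions are given
by eq.\ (\ref{master}), and the single-hadron spectrum obeys the two-sided
bounds (\ref{twosided}) and (\ref{Wbound}).
\item At lowest order, transverse fluctuations of the string give a finite
Gaussian factor in $p_T$, and each strange constituent gives a factor
\be
\gamma_s=\exp\{-\pi\sigma(x_s^2-x_q^2)/8\}.
\ee
\item In the constant field model, recoil raises the temperature which
governs the mass dependence by at most a factor $4/\pi$. At $M=2m$ the
exponent joins that of two independent string breaks.
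\item The Unruh temperature is $T/\pi$. It describes the equilibrium of the
string ends, whereas the emitted hadrons have a Boltzmann spectrum without
being in equilibrium.
\end{itemize}

\end{document}
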